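\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\allowdisplaybreaks

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\BA}{B_{\mathcal{A}}}
\newcommand{\BD}{B_{\mathcal{D}}}
\newcommand{\Sig}{\Sigma_2^P}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\uncon}{{\setlength{\fboxsep}{1.5pt}\fbox{\scriptsize$\infty$}}}

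\title{\bf Rigging Elections under the Threat of a Recount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Recounts are a standard safeguard against electoral fraud. In the recounting game of Elkind, Gan,
Obraztsova, Rabinovich and Voudouris, an attacker falsifies the results of some districts, after which
a defender restores a limited number of them. The attacker's problem was known to be $\Sig$-complete for
Plurality over Districts, through a reduction that needs exponentially large weights and districts that are
immune to fraud. We show that, for both Plurality over Voters and Plurality over Districts, it is
$\Sig$-complete with three candidates, $\Sig$-complete with unary input, and NP-complete when the two
restrictions are combined. All of this holds even if every vote in an attacked district can be changed.
These results prove a conjecture of Elkind et al.\ and answer their other questions about
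$\Sig$-hardness. We also obtain a dichotomy for Plurality over Districts: any two distinct district weights
suffice for $\Sig$-completeness.
\end{abstract}

\section{Introduction}\label{sec:intro}
When the reported result of an election is in doubt, the paper ballots can be counted again. Doing so
everywhere is expensive, so a recount often covers only some of the districts. Someone who plans to
falsify the result must therefore look for a fraud that survives every recount that his opponents can afford.

\citet{EGORV} model this situation as a game with two moves. An {\em attacker} changes the vote counts in
at most $\BA$ districts, hoping to elect a candidate $p$; in district $i$ he can change up to $\gamma_i$ of
the $n_i$ votes. A {\em defender} then restores at most $\BD$ districts, aiming for a winner with as much
true support as possible. The winner is determined either by the total number of votes (Plurality over
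Voters, $\PV$) or by the total weight of the districts won (Plurality over Districts, $\PD$).

The problem \prob{Man} of deciding whether the attacker can win belongs to $\Sig$, the second level of the
polynomial hierarchy. It matters whether it is complete for this class: if it is, then a successful
attack need not even have a short proof of its success, unless $\mathrm{NP}=\Sig$. The strongest hardness result
of Elkind et al.\ is that \prob{$\PD$-Man} is $\Sig$-complete for three candidates. Their reduction uses
exponentially large weights, and districts with $\gamma_i=0$. They conjecture that $\Sig$-hardness persists for unary input, and they ask
whether it extends to $\PV$ and to the case where $\gamma_i=n_i$ for all~$i$.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l ll ll}
\toprule
 & \multicolumn{2}{l}{\bf Plurality over Voters} & \multicolumn{2}{l}{\bf Plurality over Districts}\\
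 & Known & This paper & Known & This paper\\
\midrule
Fixed $m\ge 3$, binary & NP-h \uncon & $\Sig$-c \uncon, Thm.~\ref{thm:PV-fixed} (i)
                       & $\Sig$-c & $\Sig$-c \uncon, Thm.~\ref{thm:PD-fixed} (i)\\
Fixed $m\ge 3$, unary  & --- & NP-c \uncon, Thm.~\ref{thm:PV-fixed} (ii)
                       & --- & NP-c \uncon, Thm.~\ref{thm:PD-fixed} (ii)\\
Arbitrary $m$, unary   & NP-h \uncon & $\Sig$-c \uncon, Thm.~\ref{thm:PV-unary}
                       & NP-h & $\Sig$-c \uncon, Thm.~\ref{thm:PD-unary}\\
Two fixed weights      & \multicolumn{2}{l}{(weights play no role)}
                       & NP-h & $\Sig$-c, Thm.~\ref{thm:PD-two}\\
\bottomrule
\end{tabular}
\caption{The complexity of the attacker's problem with $m$ candidates. The known results are due to
\citet{EGORV}; a dash means that we know of no earlier hardness result. The symbol \protect\uncon\ marks
results that hold when $\gamma_i=n_i$ in every district.}
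\label{tab:results}
\end{table}

\paragraph{Our Contribution.}
We prove the conjecture and answer both questions positively. In fact, for each of the two rules we determine
the complexity of the attacker's problem for every combination of encoding (unary or binary) and number of
candidates (any fixed $m\ge3$, or unbounded); see Table~\ref{tab:results}. The answer is the same for both rules:
\begin{quote}
\em The attacker's problem is {\em NP}-complete if $m\ge 3$ is fixed and the input is given in unary, and it is
$\Sig$-complete in the other three cases. This remains true if $\gamma_i=n_i$ for all $i$ and $\BA=\BD+1$.
\end{quote}
For $\PV$ we can moreover take $\BA$ to be the number of districts, so that the attacker may rewrite the entire
election. The NP-hardness for three candidates and unary input separates the two players, because in that
case the defender has a polynomial-time algorithm. For $\PD$ with arbitrary $\gamma_i$ we go beyond
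the conjecture: while the problem is in NP for equal weights, it is $\Sig$-complete
for any two distinct weights, such as $1$ and~$2$.

The main difficulty is the attacker's freedom. Under $\PV$ he chooses how many votes to move, so he can
perturb any numbers that a reduction encodes in the districts; if $\gamma_i=n_i$, he can also give a district
to any candidate he likes. Our reductions use the defender to remove this freedom. They contain districts
whose purpose is to give her a successful recount whenever the attacker leaves a prescribed family of strategies.

\paragraph{Related Work.}
The closest work is that of \citet{EGORV}, whose model and notation we adopt (theorem numbers refer to the
arXiv version). Besides the results in Table~\ref{tab:results}, they classify the defender's problem and show
that \prob{Man} is in NP if votes may only be moved to $p$. \citet{GMP20} study the same game from a
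parameterized perspective and prove, among other things, that \prob{Man} is W[1]-hard with respect to $\BA$.
Their reductions for \prob{Man} have $\BD=0$, a case that lies in NP.

Models in which the defender acts before the attacker are studied by \citet{YVAH18}, \citet{DMNS19} and
\citet{Chen20}. The last of these papers contains $\Sig$-completeness results, as does the work of
\citet{FHHN18} on control under rules whose winners are hard to compute. \citet{GW23,GW25} give general
methods for proving that interdiction problems are $\Sig$-complete. There the leader only selects a set of
elements, whereas our attacker also decides what to do in each selected district.

\section{The Model}\label{sec:model}
An election has a set $C$ of $m$ candidates, a tie-breaking order $\succ$ on $C$, and $k$ districts.
District $i\in[k]$ has $n_i$ voters, of whom $v_{ic}$ vote for candidate $c$, and a positive integer weight $w_i$.
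\begin{itemize}
\item Under $\PV$, the {\em score} of $c$ is $\sum_i v_{ic}$.
\item Under $\PD$, each district is won by the candidate with the most votes in it, and the {\em score} of $c$
is the total weight of the districts that $c$ wins.
\end{itemize}
The candidate with the highest score is elected. All ties are broken by $\succ$.
The {\em social welfare} $\SW(c)$ is the score of $c$ under the true votes.

The attacker has a preferred candidate $p$ and a budget $\BA$. A {\em manipulation} consists of a set $M$ of at
most $\BA$ districts together with new vote counts for them, obtained by changing at most $\gamma_i$ votes in
each $i\in M$. The defender sees the manipulation and restores the true counts in at most $\BD$ districts
of~$M$. She maximizes the social welfare of the elected candidate, with ties broken by~$\succ$.
The manipulation is {\em winning} if her optimal response elects $p$. For $\calR\in\{\PV,\PD\}$, the problem
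\prob{$\calR$-Man} asks, given the election, $p$, the budgets and the numbers $\gamma_i$, whether a winning
manipulation exists. Vote counts and weights are written in binary unless we say otherwise.

It is convenient to describe a recount by the set $S\subseteq M$ of districts that {\em remain distorted};
we say that $S$ {\em elects} the resulting winner. The defender can choose any $S$ with $|M\setminus S|\le\BD$;
such sets are {\em available}. A candidate $c$ is {\em good} if $\SW(c)>\SW(p)$, or if $\SW(c)=\SW(p)$ and $c\succ p$.
Thus a manipulation is winning if and only if some available set elects $p$ and no available set elects a good
candidate. This gives the following upper bounds, which are implicit in the work of \citet{EGORV}.

\begin{proposition}\label{prop:upper}
For $\calR\in\{\PV,\PD\}$, the problem \prob{$\calR$-Man} is in $\Sig$. It is in {\em NP} if $m$ is fixed and the
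input is given in unary.
\end{proposition}
\begin{proof}
For the first claim, guess a manipulation and an available set that elects $p$, and check that all available
sets elect candidates that are not good. For the second claim, note that there are only polynomially many score vectors.
After guessing the manipulation, we can process the districts one at a time and maintain all reachable pairs of
a score vector and a number of recounted districts.
\end{proof}

A {\em refutation} of a manipulation is a non-empty set $S\subseteq M$ that elects a good candidate.
All of our reductions rely on the next lemma.

\begin{lemma}\label{lem:refute}
Suppose that $p$ is not the true winner and $\BA=\BD+1$. Then a manipulation is winning if and only if
$|M|=\BA$, it has no refutation, and some subset of $M$ elects $p$.
\end{lemma}
\begin{proof}
The empty set elects the true winner, who is good. If $|M|\le\BD$, then this set is available.
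If $|M|=\BD+1$, then the available sets are exactly the non-empty subsets of $M$.
\end{proof}

\begin{example}\label{ex:force}
Consider $\PV$ with $p\succ b\succ a$ and three districts $D_0,D_1,D_2$, whose votes for $(a,b,p)$ are
$(10,5,7)$, $(0,0,2)$ and $(0,3,0)$. The scores are $(10,8,9)$. Let $\gamma_i=n_i$, $\BA=3$ and $\BD=2$.
The set $\{D_1\}$ is a refutation unless both votes in $D_1$ go to $b$. The set $\{D_2\}$ is a refutation unless
at least one vote in $D_2$ goes to $p$. But if $p$ gets only one or two votes in $D_2$, then $\{D_1,D_2\}$ is a
refutation. Thus the presence of $D_1$ forces the attacker to move all three votes in $D_2$. If he does so, and also
gives all votes in $D_0$ to $p$, he wins.\hfill\qed
\end{example}

We now list the problems from which we reduce.

\begin{definition}[\prob{QSat}$_2$]
The input is a 3-CNF formula $\varphi$ with at least one clause and a subset $\calX$ of its variables. The question is whether
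some assignment to $\calX$ cannot be extended to a satisfying assignment of~$\varphi$.
\end{definition}

\begin{definition}[\prob{Subset Sum Interval}]
The input consists of positive integers $q_1,\dots,q_\ell$ and $R_0\le R_1$. The question is whether some integer in
$[R_0,R_1]$ is not a subset sum of $q_1,\dots,q_\ell$.
\end{definition}

\begin{definition}[\prob{Subset Sum Interdiction}]
The input is a multiset $Y$ of positive integers, a target $t\ge1$ and an integer $q$ with $0\le q\le|Y|$. The question is whether
one can delete at most $q$ elements of $Y$ so that $t$ is not a subset sum of the remaining ones.
\end{definition}

All three problems are $\Sig$-complete. For the first, see \citet{S76} and \citet{W76}. The second is due to
\citet{EW13}, and was applied to bilevel knapsack problems by \citet{CCLW14}. The third is the problem
SSS$^+$ of \citet[Lemma~A.1]{EGORV}; see also \citet{GW25}. We also use the NP-completeness of
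\prob{Vertex Cover} and of $2$-colorability of $3$-uniform hypergraphs \citep{GJ79,L73}.

For unary input we need small numbers whose sums do not coincide by accident. Sidon sets are often used for this
purpose \citep[e.g.,][]{BGJPP22}. We need a somewhat stronger property, which follows from the classical
proof that the moment curve is neighborly \citep{G63}. Here and below, we extend functions and sequences additively to
sets and multisets; for instance, $\kappa(U)=\sum_{u\in U}\kappa(u)$.

\begin{lemma}\label{lem:moment}
Let $N,B\ge1$, let $Q=BN^8+1$, and let $\kappa(u)=\sum_{i=0}^{8}u^iQ^i$ for $u\in[N]$. Let $U$ and $U'$ be multisets over
$[N]$ of size at most $B$, where $U$ has at most four distinct elements. If $\kappa(U)=\kappa(U')$, then $U=U'$.
\end{lemma}
\begin{proof}
The power sums $\sum_{u\in U}u^i$, $0\le i\le 8$, are smaller than $Q$, so they are the base-$Q$ digits of $\kappa(U)$.
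The same holds for $U'$. Hence every polynomial of degree at most $8$ has the same sum over $U$ as over $U'$.
Let $A$ be the set of distinct elements of $U$. The polynomial $\prod_{u\in A}(x-u)^2$ shows that all elements
of $U'$ lie in $A$. For $u\in A$, the polynomial $\prod_{u'\in A\setminus\{u\}}(x-u')$ then shows that $u$ has the
same multiplicity in $U$ and in $U'$.
\end{proof}

\section{Plurality over Voters}\label{sec:pv}
We first consider a fixed number of candidates, and then unary input with many candidates.

\subsection{A Fixed Number of Candidates}
Both results of this subsection come from a single reduction. It starts from the following problem, which is
tailored to the perturbations that we will leave to the attacker.

\begin{definition}[\prob{Shifted Sum}]
An instance consists of integers $0=c_0\le c_1\le\dots\le c_\nu$ whose differences $c_j-c_{j-1}$ are non-decreasing,
a set $I\subseteq[\nu]$, integers $r$ and $K$ with $3\le r\le\nu$ and $K\ge0$, and integers $\rho_0\in[0,3K]$ and
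$\rho_j\in[0,c_j]$ for $j\in I$. A {\em shift} $\sigma$ assigns an integer $\sigma_j\in[0,\rho_j]$ to each
$j\in I\cup\{0\}$. A {\em hit} for $\sigma$ is a set $J\subseteq I$ with $|J|=r$ and
\[
c(J)+\left\lfloor\frac{\sigma_0-\sigma(J)}{3}\right\rfloor=K .
\]
The question is whether some shift has no hit.
\end{definition}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:shifted}
\prob{Shifted Sum} is $\Sig$-hard. It is {\em NP}-hard when the input is given in unary.
\end{lemma}

\begin{theorem}\label{thm:PV-fixed}
For every fixed $m\ge3$, \prob{$\PV$-Man} is
\begin{itemize}
\item[(i)] $\Sig$-complete, and
\item[(ii)] {\em NP}-complete when the input is given in unary.
\end{itemize}
Both claims hold even when $\gamma_i=n_i$ for all $i\in[k]$, $\BA=k$ and $\BD=k-1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper} and Lemma~\ref{lem:shifted}, it suffices to reduce from \prob{Shifted Sum} in such a way that the number of
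voters is polynomial in $\nu$, $c_\nu$ and $K$. The construction iterates the idea of Example~\ref{ex:force}.
Districts $W_i$ can be manipulated in only one way. They constrain districts $Z_j$, which carry the numbers,
and together with one of the latter they constrain a district $V$, which carries the target.

\paragraph{Parameters.}
Let $L=r\nu$ and $N=rL$. Define $f$ on $\{0,\dots,N\}$ by setting $f(j)=0$ for $j\le L$ and $f(L+j)=3c_j$ for $j\in[\nu]$, and by
repeating the last increment beyond $L+\nu$. Then $f$ is non-decreasing and convex, and its values are multiples of $3$.
From now on we add $L$ to all indices in $I$, relabeling $\rho_j$ and $\sigma_j$ accordingly. Thus
$I\subseteq\{L+1,\dots,L+\nu\}$, and a set $J\subseteq I$ of size $r$ is a hit if and only if
\begin{equation}\label{eq:hit}
\tau-4<f(J)-\sigma(J)<\tau,\qquad\text{where }\tau=3K+3-\sigma_0 .
\end{equation}
Put $\pi_j=f(j)$ for $j\in I$, and put $\pi_N=3K+3$ and $\rho_N=\sigma_N=0$. Let
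\[
\eta=Nf(N)+3K+6,\qquad \alpha=3(N+2)\eta,\qquad \beta=(r-1)\alpha-N\eta+4 .
\]
For all $j\in I\cup\{N\}$, all $J\subseteq I\cup\{N\}$ and all shifts we have
\begin{equation}\label{eq:sizes}
\sigma_j\le\pi_j<\eta,\qquad f(J)<\eta,\qquad 0<\tau\le\pi_N,\qquad \beta-\eta>\alpha .
\end{equation}
Finally, define
\begin{align*}
x_j&=\alpha+j(\beta-\eta)-f(j) &&\text{for } 0\le j\le N,\\
h_i&=\eta+f(i)-f(i-1)=\beta-(x_i-x_{i-1}) &&\text{for } i\in[N],\\
g_j&=\alpha-j\eta-f(j)+\pi_j=x_j-j\beta+\pi_j &&\text{for } j\in I\cup\{N\}.
\end{align*}
The sequence $x_j$ is increasing and $x_0=\alpha$. The numbers $h_i$ and $g_j$ are positive multiples of $3$ smaller than $\alpha$.

\paragraph{The election.}
The candidates are $a$, $b$, $p$ and $m-3$ dummies, who get no votes. Candidate $a$ is last in the tie-breaking order.
We list the votes of a district as $(v_a,v_b,v_p)$.
\begin{itemize}
\item For each $i\in[N]$, district $W_i$ has votes $(h_i/3,\ 0,\ \beta-2h_i/3)$.
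\item For each $j\in I\cup\{N\}$, district $Z_j$ has votes $(g_j/3,\ x_j+\rho_j-2g_j/3,\ 0)$.
\item District $V$ has votes $(0,\ 0,\ (N+1)\beta-\pi_N+\rho_0)$.
\item Let $n'$ be the number of voters in the districts above, and let $T=2n'+\beta$. A last district $D_0$ brings the scores to
$\SW(a)=T$, $\SW(p)=T-\alpha$ and $\SW(b)=T-\beta$.
\end{itemize}
We set $\gamma_i=n_i$, $\BA=k$ and $\BD=k-1$. The only good candidate is $a$, and $D_0$ contains more than half of all voters.

The {\em effect} of a manipulated district is the pair $(X,Y)$, where $X$ is the change in the score of $p$ minus the change in the score of $a$,
and $Y$ is defined in the same way with $b$ in place of $p$. Effects add up over districts. If $D_0\notin S$, then $a$ has more than $n'$ votes
and beats the dummies. Hence a non-empty set $S$ with $D_0\notin S$ is a refutation if and only if its total effect satisfies
\begin{equation}\label{eq:ref}
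X(S)<\alpha\quad\text{and}\quad Y(S)<\beta .
\end{equation}
The effect of a district with true votes $(v_a,v_b,v_p)$ satisfies
\begin{equation}\label{eq:range}
X\le 2v_a+v_b,\qquad Y\le 2v_a+v_p,\qquad X+Y\le 3v_a .
\end{equation}
Conversely, any integer pair that satisfies \eqref{eq:range} with $X+Y=3v_a$ is the effect of the distorted votes
$(0,\ 2v_a+v_b-X,\ 2v_a+v_p-Y)$. So for each shift $\sigma$ there is a {\em standard manipulation}, which gives all votes in $D_0$
to $p$ and has the effects
\begin{align*}
W_i&:\ (h_i-\beta,\ \beta),\\
Z_j&:\ (x_j+\sigma_j,\ -j\beta+\pi_j-\sigma_j),\\
V&:\ (\tau-(N+1)\beta,\ (N+1)\beta-\tau).
\end{align*}

\paragraph{Claim 1.} {\em The standard manipulation for $\sigma$ has a refutation if and only if $\sigma$ has a hit.}

\smallskip
Every set that contains $D_0$ elects $p$. Consider a non-empty set $S$ that consists of the districts $Z_j$ with $j\in J$, of $q$ districts $W_i$,
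and possibly of $V$. Let
\[
d=\sum_{j\in J}j-q,\qquad \varepsilon=\sum_{W_i\in S}\bigl(f(i)-f(i-1)\bigr).
\]
Since $f$ is convex, $\varepsilon\ge f(q)\ge0$. We use \eqref{eq:sizes} throughout.

If $V\notin S$, then
\[
X(S)=|J|\alpha+d(\beta-\eta)-f(J)+\sigma(J)+\varepsilon,\qquad Y(S)=-d\beta+\pi(J)-\sigma(J).
\]
For $d<0$ we get $Y(S)\ge\beta$. Let $d\ge0$; then $J\ne\varnothing$. If $d\ge1$ or $|J|\ge2$, then $X(S)\ge2\alpha-\eta\ge\alpha$.
Otherwise $J=\{q\}$, and $X(S)\ge\alpha-f(q)+\varepsilon\ge\alpha$. So $S$ is not a refutation.

If $V\in S$, then adding the effect of $V$ and using $\beta+N\eta=(r-1)\alpha+4$ gives
\begin{align*}
X(S)-\alpha&=(|J|-r)\alpha+(d-N)(\beta-\eta)-f(J)+\sigma(J)+\varepsilon+\tau-4,\\
Y(S)-\beta&=(N-d)\beta+\pi(J)-\sigma(J)-\tau .
\end{align*}
Suppose that both expressions are negative. If $d<N$, the second one is at least $\beta-\tau>0$. If $d>N$, then $|J|\ge2$, and the first one is at least
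\[
(2-r)\alpha+(\beta-\eta)-\eta-4=\alpha-(N+2)\eta>0 .
\]
Hence $d=N$. If $N\in J$, the second expression is at least $\pi_N-\tau\ge0$. So $J\subseteq I$ and $\pi(J)=f(J)$.
Since $(r-1)(L+\nu)<N=d$, we have $|J|\ge r$. If $|J|>r$, the first expression is at least $\alpha-\eta-4>0$.
Hence $|J|=r$, and the two inequalities become
\[
\tau-4+\varepsilon<f(J)-\sigma(J)<\tau .
\]
By \eqref{eq:hit}, $J$ is a hit.

Conversely, let $J$ be a hit and let $q=\sum_{j\in J}j-N$, so that $0\le q\le r\nu=L$. The set that consists of $V$, of $W_1,\dots,W_q$ and of
the districts $Z_j$ with $j\in J$ has $d=N$ and $\varepsilon=f(q)=0$. By \eqref{eq:hit}, it is a refutation.

\paragraph{Claim 2.} {\em If a manipulation of all districts has no refutation, then there is a shift $\sigma$ such that the effect of every district
other than $D_0$ is, in both coordinates, at most its effect in the standard manipulation for $\sigma$.}

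\smallskip
Let $(X,Y)$ be the effect of $W_i$. By \eqref{eq:range}, we have $X<\alpha$, $Y\le\beta$ and $X+Y\le h_i$. As $\{W_i\}$ is not a refutation,
$Y=\beta$ and $X\le h_i-\beta$. In particular, the total effect of $W_1,\dots,W_q$ is at most $(\alpha-x_q,\ q\beta)$.

Next, let $(X,Y)$ be the effect of $Z_j$. By \eqref{eq:range}, we have $X\le x_j+\rho_j$, $Y<\beta$ and $X+Y\le g_j$. Suppose that $X<x_j$, and let
$q\in\{0,\dots,j\}$ be the smallest index with $X<x_q$. The set $S=\{Z_j,W_1,\dots,W_q\}$ has $X(S)<\alpha$. If $q=0$, then $Y(S)=Y<\beta$.
If $q\ge1$, then $X\ge x_{q-1}$, so
\[
Y\le g_j-x_{q-1}=-(q-1)\beta-(j-q+1)\eta-\bigl(f(j)-f(q-1)\bigr)+\pi_j<-(q-1)\beta ,
\]
and again $Y(S)<\beta$. Thus $S$ is a refutation, a contradiction. It follows that $X=x_j+\sigma_j$ for some $\sigma_j\in[0,\rho_j]$,
and $Y\le g_j-X=-j\beta+\pi_j-\sigma_j$.

Finally, let $(X,Y)$ be the effect of $V$. By \eqref{eq:range}, we have $X\le0$, $Y\le(N+1)\beta-\pi_N+\rho_0$ and $X\le-Y$.
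As $\{V\}$ is not a refutation, $Y\ge\beta$. Suppose that $Y+\pi_N<(N+1)\beta$. Then $i=\lfloor(Y+\pi_N)/\beta\rfloor$ lies in $[N]$, and
$S=\{V,Z_N,W_1,\dots,W_{N-i}\}$ satisfies
\begin{align*}
X(S)&\le-Y+x_N+\alpha-x_{N-i}\le\alpha-Y+i(\beta-\eta)\le\alpha+\pi_N-i\eta<\alpha,\\
Y(S)&\le Y+\pi_N-i\beta<\beta ,
\end{align*}
a contradiction. Hence $Y=(N+1)\beta-\pi_N+\sigma_0=(N+1)\beta-\tau$ for some $\sigma_0\in[0,\rho_0]$. Together with $X\le-Y$, this proves the claim.

\medskip
We can now apply Lemma~\ref{lem:refute}. If some shift has no hit, then its standard manipulation is winning, by Claim~1 and because $\{D_0\}$ elects $p$.
Conversely, take a winning manipulation and the shift $\sigma$ from Claim~2. By \eqref{eq:ref}, a refutation of the standard manipulation for $\sigma$
would also refute the winning manipulation. So $\sigma$ has no hit, by Claim~1.
\end{proof}

\subsection{Unary Input}
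With many candidates, we can constrain each district separately. We pair it with a guard district and with a good candidate who has no votes
in either of the two.

\begin{theorem}\label{thm:PV-unary}
\prob{$\PV$-Man} is $\Sig$-complete, even when the input is given in unary, $\gamma_i=n_i$ for all $i\in[k]$, $\BA=k$ and $\BD=k-1$.
\end{theorem}

\begin{proof}
We reduce from \prob{QSat}$_2$. Given $\langle\varphi,\calX\rangle$, we call the clauses of $\varphi$ and the new unit clauses $(x)$ and $(\neg x)$,
$x\in\calX$, {\em requirements}. Let $H$ be a set of candidates that consists of a candidate $h$, a candidate $c_z$ for each variable $z$, and
a candidate $c_\psi$ for each requirement $\psi$.

We first create the {\em main districts}. Each main district $i$ is associated with a set $A_i\subseteq H$ and an integer $\delta_i\ge0$.
\begin{itemize}
\item For each literal of each variable $z$ there is a {\em literal district}, with $A_i=\{c_z\}$ and $\delta_i=0$. It has one vote for $c_\psi$ for each
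requirement $\psi$ that contains the literal.
\item For each clause $\psi$ of $\varphi$ there is a {\em demand district} with $A_i=\{c_\psi\}$, and for each $x\in\calX$ there is a demand district with
$A_i=\{c_{(x)},c_{(\neg x)}\}$. Each demand district has $\delta_i=0$ and one vote for $h$.
\item The {\em root district} has $A_i=\{h\}$, and its $\delta_i$ is the number of demand districts minus one. It has one vote for $c_z$ for each variable $z$.
\end{itemize}
In addition, each main district $i$ has $\delta_i+2$ votes for $p$. We pair it with a {\em guard district} $i'$, which has $\delta_i$ votes for each
candidate in $A_i$ and $\delta_i+1$ votes for each candidate in $H\setminus A_i$. Let $F$ be the total number of votes introduced so far.

Next, let $G$ consist of a candidate $a_0$ and a candidate $a_i$ for each main district $i$. We add to $i$ exactly $F$ votes for each candidate in
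$G\setminus\{a_0,a_i\}$, and to $i'$ exactly $F$ votes for each candidate in $G\setminus\{a_i\}$. Let $L=(|G|+1)F$. We add votes for a dummy candidate
until $i$ has $L+1+\delta_i$ voters and $i'$ has $L$ voters. Let $n'$ be the number of voters at this point, and let $T=3n'$.
A last district $D_0$, with no votes for the dummy, brings the scores to
\[
\SW(a)=T\ \ (a\in G),\qquad \SW(p)=T-L,\qquad \SW(c)=T-L-1\ \ (c\in H).
\]
The candidates in $G$ come last in the tie-breaking order. We set $\gamma_i=n_i$, $\BA=k$ and $\BD=k-1$.
The number of voters is polynomial, the set of good candidates is $G$, and $D_0$ contains more than half of all voters.
The dummy cannot be elected by a set that omits $D_0$, and we ignore this candidate below.

A {\em standard manipulation} gives all votes of each district to a single candidate, its {\em receiver}. The receiver of $D_0$ and of each guard is $p$,
and the receiver of a main district $i$ belongs to $A_i$. The only freedom is the choice between $c_{(x)}$ and $c_{(\neg x)}$ for each $x\in\calX$,
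so standard manipulations correspond to assignments to $\calX$.

\paragraph{Claim 1.} {\em A manipulation of all districts that has no refutation agrees with a standard manipulation outside $D_0$.}

\smallskip
Fix a main district $i$. Under each of $\{i'\}$, $\{i\}$ and $\{i,i'\}$, candidate $a_i$ has at least $T$ votes, so some candidate in $H\cup\{p\}$ must reach $T$.
Under $\{i'\}$, this is only possible if all $L$ votes of $i'$ go to $p$. Under $\{i\}$, candidate $p$ gains at most $L-1$ votes. So some candidate in $H$
gets at least $L+1$ votes in $i$, and $p$ loses at least two votes there. Under $\{i,i'\}$, the score of $p$ is therefore at most $T-2$. The score of
a candidate in $H\setminus A_i$ is at most
\[
(T-L-1)+(L+1+\delta_i)-(\delta_i+1)=T-1 .
\]
A candidate in $A_i$ loses $\delta_i$ votes in $i'$, and hence reaches $T$ only by getting all votes of $i$.

\paragraph{Claim 2.} {\em A standard manipulation has a refutation if and only if its assignment to $\calX$ extends to a satisfying assignment of $\varphi$.}

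\smallskip
Let $S$ be a refutation that elects $a\in G$. Clearly, $D_0\notin S$. The receiver of any district in $S$ has score at least $T-F$. If $a$ had true votes in
a district of $S$, then the score of $a$ would be at most $T-F$, and $a$ would lose. So either $a=a_i$ and $S\subseteq\{i,i'\}$, or $a=a_0$ and $S$ consists of
main districts. The first case is impossible: $a_i$ has score $T$, whereas the receiver of $i$ (if $i\in S$) or $p$ (if $S=\{i'\}$) has score at least $T$.

Now let $S$ be any non-empty set of main districts. Under $S$, the highest score in $G$ is $T$, so $S$ is a refutation if and only if all receivers of
districts in $S$ stay below $T$. A candidate who receives two districts has more than $T+L-F>T$ votes. The score of a candidate who receives only district $i$
is $T+\delta_i$ minus the number of that candidate's true votes in $S$. Hence $S$ is a refutation if and only if
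\begin{itemize}
\item it does not contain both literal districts of a variable;
\item if it contains a literal district, then it contains the root;
\item if it contains the root, then it contains all demand districts; and
\item if it contains a demand district with receiver $c_\psi$, then it contains the district of a literal of $\psi$.
\end{itemize}
A non-empty set with these properties contains all demand districts. Its literals are therefore consistent, satisfy $\varphi$, and include the assignment to $\calX$.
Conversely, the literal districts of a satisfying extension, together with the root and all demand districts, have these properties.

\medskip
In a standard manipulation, $\{D_0\}$ elects $p$. The theorem now follows from the two claims, Lemma~\ref{lem:refute} and Proposition~\ref{prop:upper}.
\end{proof}

\section{Plurality over Districts}\label{sec:pd}
We say that a candidate {\em owns} the districts that she wins under the true votes. If $\gamma_i=n_i$, the attacker can hand district $i$ to any candidate.
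In the proofs of Theorems~\ref{thm:PD-fixed} and~\ref{thm:PD-unary} we only specify owners and weights; district $i$ then consists of $w_i$ voters,
all of whom vote for its owner.

\subsection{A Fixed Number of Candidates}
We build on the proof of Theorem~4.6 of \citet{EGORV}. Two ideas come from there: representing signed numbers by districts that are swapped between
two candidates, and the multiset $X_0$ below. The new step is to make the numbers sum to zero, which removes the need for districts that are immune to fraud.
For unary input we also use the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:interdiction}
\prob{Subset Sum Interdiction} is {\em NP}-hard when the input is given in unary.
\end{lemma}

\begin{theorem}\label{thm:PD-fixed}
For every fixed $m\ge3$, \prob{$\PD$-Man} is
\begin{itemize}
\item[(i)] $\Sig$-complete, and
\item[(ii)] {\em NP}-complete when the input is given in unary.
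\end{itemize}
Both claims hold even when $\gamma_i=n_i=w_i$ for all $i\in[k]$ and $\BA=\BD+1$.
\end{theorem}

\begin{proof}
Membership follows from Proposition~\ref{prop:upper}. We reduce from \prob{Subset Sum Interdiction}; the numbers grow only polynomially, so
the reduction proves both claims.

Given $\langle Y,t,q\rangle$, let $z=1+t+\sum_{y\in Y}y$. Let $X_0$ consist of $Y$, of $2q+1$ copies of $z$, and of $q+1$ copies of $z'=-t-(q+1)z$. Put
\[
s=\sum_{x\in X_0}x,\qquad H=1+2\sum_{x\in X_0}|x|,\qquad \mu=q+3 .
\]
We obtain $X$ from $X_0$ by adding two copies of $\mu H$, then $2\mu-1$ copies of $-H$, and one copy of $-H-s$. The elements of $X$ are non-zero and sum to $0$.
Call a multiset {\em free} if none of its non-empty submultisets sums to $0$. We claim that $\langle Y,t,q\rangle$ is a yes-instance if and only if $X$ can be made free
by deleting at most $q+2$ elements.

Given a solution for $\langle Y,t,q\rangle$, delete its elements and both copies of $\mu H$. Suppose that a non-empty submultiset of the rest sums to $0$.
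The remaining positive elements sum to less than $\min\{H,H+s\}$ and to less than $2|z'|$. So the submultiset has exactly one negative element,
namely $z'$. Thus $jz+y=t+(q+1)z$ for some integer $j$ and some subset sum $y$ of the remaining elements of $Y$. As $0\le y,t<z$, we get $y=t$, a contradiction.

Conversely, suppose that deleting at most $q+2$ elements makes $X$ free. At least $2\mu-1-(q+2)=\mu$ copies of $-H$ remain, so both copies of $\mu H$ were deleted.
Hence at most $q$ elements of $X_0$ were deleted, and a copy of $z'$ and $q+1$ copies of $z$ remain. These sum to $-t$, so $t$ is not a subset sum of the
remaining elements of $Y$. This proves the claim.

The election has candidates $a\succ p\succ b$, followed by $m-3$ dummies who own nothing. For each $x\in X$ there is a district of weight $|x|$, owned by $b$ if $x>0$ and
by $p$ if $x<0$. Then $b$ and $p$ have the same score, which we denote by $T$. Candidate $a$ owns one district $D_0$ of weight $T$, and is the only good candidate.
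We set $\BD=|X|-q-2$ and $\BA=\BD+1$. To {\em swap} a district means to hand it from $b$ to $p$ or from $p$ to $b$.

Suppose that $X$ has a free submultiset of size $\BD$. The attacker swaps the corresponding districts and hands $D_0$ to $p$. The set $\{D_0\}$ elects $p$, and
under any set that contains $D_0$ the score of $a$ is $0$. Under any other non-empty set, the scores of $a$, $p$ and $b$ are $T$, $T+y$ and $T-y$ for some $y\ne0$,
so $a$ loses. By Lemma~\ref{lem:refute}, the manipulation is winning.

Conversely, a winning manipulation involves at least $\BD$ districts other than $D_0$. Each of them is swapped: otherwise, leaving only this district
distorted would give $a$ a score of at least $T$ and everyone else at most $T$. A set of swapped districts whose numbers sum to $0$ changes no score, so
the numbers of these districts form a free multiset.
\end{proof}

\subsection{Small Weights}
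Handing a district from one candidate to another can be viewed as sending its weight along an arc. A set of districts leaves all scores unchanged exactly when
its arcs form a circulation. This suggests the following problem.

\begin{definition}[\prob{Circulation Avoidance}]
An instance consists of a set $V$ of nodes and a set $E$ of arcs. Each arc $e$ has a tail $\tail(e)\in V$, a positive integer weight $\omega_e$, and a set
$A_e\subseteq V\setminus\{\tail(e)\}$ of one or two possible heads; parallel arcs are allowed. A {\em routing} selects $\head(e)\in A_e$ for each $e\in E$.
A {\em circulation} of a routing is a non-empty set of arcs whose total weight entering each node equals its total weight leaving that node.
The question is whether some routing has no circulation.
\end{definition}

The {\em degree} of a node $v$ is the number of arcs $e$ with $v\in A_e\cup\{\tail(e)\}$. The next lemma is proved in the appendix.

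\begin{lemma}\label{lem:circ}
For any fixed positive integers $\lambda<\mu$, \prob{Circulation Avoidance} is $\Sig$-hard, even when all weights are in $\{\lambda,\mu\}$ and all degrees are at most
$\max\{4,\lambda+\mu\}$.
\end{lemma}

If we may choose the numbers $\gamma_i$, the lemma translates directly into an election.

\begin{theorem}\label{thm:PD-two}
Let $\Omega$ be a fixed finite non-empty set of positive integers. When all district weights belong to $\Omega$, \prob{$\PD$-Man} is {\em NP}-complete if $|\Omega|=1$, and
$\Sig$-complete otherwise. The latter holds even when $n_i\le7$ for all $i\in[k]$.
\end{theorem}

\begin{proof}
The case $|\Omega|=1$ is Theorem~4.8 of \citet{EGORV}. Otherwise, take $\lambda<\mu$ in $\Omega$ and an instance of \prob{Circulation Avoidance} with these weights.
The candidates are $a\succ p$, followed by the nodes.
\begin{itemize}
\item For each arc $e$ there is a district of weight $\omega_e$ with $\gamma_i=1$. It has three votes for $\tail(e)$ and two votes for each node in $A_e$.
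The attacker can change its winner to any node in $A_e$, and to no one else.
\item District $D_0$ has weight $\lambda$ and $\gamma_i=1$, and its only voter votes for $a$.
\item We add single-voter districts with $\gamma_i=0$ until each candidate owns exactly $|E|+1$ districts of weight $\lambda$ and $|E|+1$ districts of weight $\mu$.
\end{itemize}
All true scores are equal, so $a$ is the only good candidate. We set $\BD=|E|$ and $\BA=|E|+1$.

A winning manipulation has no refutation of size one, so it changes the winner of each of its $|E|+1$ districts. These must be $D_0$ and the districts of all arcs.
The new winners define a routing, and a circulation of this routing would be a refutation.

Conversely, given a routing with no circulation, hand the district of each arc to its head, and hand $D_0$ to $p$. Under any set that contains $D_0$, candidate $p$ beats $a$,
and $\{D_0\}$ elects $p$. Under any other non-empty set, the changes in the scores of the nodes sum to zero and are not all zero, so some node beats $a$.
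By Lemma~\ref{lem:refute}, the manipulation is winning.
\end{proof}

When $\gamma_i=n_i$, we can no longer prescribe the possible heads of an arc. Instead, we give a district of the same weight to every node {\em except} the possible heads.
The attacker cannot afford to pass these districts around a cycle, so the weight must eventually arrive at a possible head.

\begin{theorem}\label{thm:PD-unary}
\prob{$\PD$-Man} is $\Sig$-complete, even when the input is given in unary, $\gamma_i=n_i=w_i$ for all $i\in[k]$, and $\BA=\BD+1$.
\end{theorem}

\begin{proof}
We reduce from \prob{Circulation Avoidance} with weights in $\{1,2\}$ and degrees at most $4$. Identify $E$ with $[N]$, let $B=2N|V|$ and $P=2B+1$, and let $\kappa$ be
as in Lemma~\ref{lem:moment}. Each arc $e$ gives rise to two {\em types}, each with a weight and a set of {\em sinks}:
\begin{center}
\begin{tabular}{lll}
\toprule
Type & Weight & Sinks\\
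\midrule
$e^+$ & $2(P\kappa(e)+\omega_e)$ & $A_e$\\
$e^-$ & $2P\kappa(e)$ & $\{\tail(e)\}$\\
\bottomrule
\end{tabular}
\end{center}
The candidates are the nodes and a further candidate $a$. We let $p$ be an arbitrary node, and the tie-breaking order starts with $a\succ p$.
\begin{itemize}
\item For each type, every node that is not a sink of this type owns one district of the corresponding weight. We call these districts {\em typed}; there are at most $B$ of them.
A district of type $e^+$ or $e^-$ has {\em label}~$e$.
\item We add districts of weight $1$ until all nodes have the same score $T$.
\item Candidate $a$ owns one district $D_0$ of weight $T+1$.
\end{itemize}
Let $\BD$ be the number of typed districts, and let $\BA=\BD+1$. The election has polynomial size in unary, and $a$ is the only good candidate.

Suppose that the attacker has a winning manipulation. A manipulated district of weight $1$ would be a refutation on its own, so by Lemma~\ref{lem:refute} the set $M$ consists of
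$D_0$ and all typed districts. Each typed district is handed to a node other than its owner, since otherwise it would be a refutation on its own.
Fix a type, and draw a pointer from each non-sink to the node that receives its district of this type. The districts along a cycle of pointers would change no score and
thus form a refutation. Hence the pointers lead from every non-sink to a sink.

Let $\head(e)\in A_e$ be the sink reached from $\tail(e)$ along the pointers of type $e^+$. The pointers of type $e^-$ lead from $\head(e)$ back to $\tail(e)$.
Together, the districts on these two paths lower the score of $\tail(e)$ by $2\omega_e$, raise that of $\head(e)$ by $2\omega_e$, and change no other score.
Different arcs use different districts. So a circulation of this routing would yield a refutation, and therefore there is none.

Conversely, suppose that some routing has no circulation. The attacker hands all districts of type $e^+$ to $\head(e)$, all districts of type $e^-$ to $\tail(e)$, and
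$D_0$ to $p$. The set $\{D_0\}$ elects $p$, and under any set that contains $D_0$ the score of $a$ is $0$. Suppose that a set $S$ of typed districts is a refutation.
The change in the score of each node is even and at most $1$, and these changes sum to zero. Hence all of them are zero.

Fix a node $v$. Let $U$ be the multiset of labels of the districts in $S$ that are handed to $v$, and let $U'$ be the multiset of labels of the districts in $S$ that $v$ owns.
Let $\theta$ and $\theta'$ be the sums of $\omega_e$ over the districts of types $e^+$, $e\in E$, in these two groups. Since the score of $v$ is unchanged,
$P\kappa(U)+\theta=P\kappa(U')+\theta'$. As $0\le\theta,\theta'<P$, it follows that
\begin{equation}\label{eq:balance}
\kappa(U)=\kappa(U')\quad\text{and}\quad\theta=\theta' .
\end{equation}
Every $e\in U$ satisfies $v\in\{\tail(e),\head(e)\}$, so $U$ has at most four distinct elements. By Lemma~\ref{lem:moment}, $U=U'$.

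Consequently, a district in $S$ with label $e$ is owned by $\tail(e)$ or by $\head(e)$. There are just two such districts: the one of type $e^+$ owned by $\tail(e)$, and the one of
type $e^-$ owned by $\head(e)$. The equality $U=U'$ at $\tail(e)$ shows that $S$ contains both or neither. The set of arcs for which $S$ contains both is non-empty,
and by the second equality in \eqref{eq:balance} it is a circulation. This contradiction shows that the manipulation is winning.
\end{proof}

\section{Conclusion and Open Problems}
We have classified the attacker's problem in the recounting game with respect to the number of candidates and the encoding of the input. For both versions of Plurality,
either large numbers or many candidates make it $\Sig$-complete, and without either it is still NP-complete. Limits on the number of votes that can be changed in a district
are not needed for any of these results.

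Some finer restrictions remain open. The weights in Theorem~\ref{thm:PD-unary} are polynomial but unbounded, whereas Theorem~\ref{thm:PD-two} uses $\gamma_i<n_i$.
We do not know the complexity of \prob{$\PD$-Man} when the weights are bounded by a constant and $\gamma_i=n_i$ for all $i$. Similarly, we do not know whether
\prob{$\PV$-Man} is $\Sig$-hard for districts of constant size. Finally, our defender can recount all but one of the manipulated districts. For constant $\BD$ the problem is in NP,
since all recounts can be enumerated, and it would be interesting to understand the case where $\BD$ grows slowly with the size of the election.

\appendix

\section{Appendix: Proofs of Lemmas~\ref{lem:shifted}, \ref{lem:interdiction} and~\ref{lem:circ}}

\begin{proof}[Proof of Lemma~\ref{lem:shifted}]
For binary input we reduce from \prob{Subset Sum Interval}. Let $\Lambda=1+R_1+\sum_iq_i$, $\nu=7\ell$, $I=[\nu]$ and $r=3\ell$. Put
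$c_j=\Lambda j^2+q_i$ if $j=7i-6$ for some $i\in[\ell]$, and $c_j=\Lambda j^2$ otherwise. This sequence is increasing, and its second differences are at least
$2\Lambda-2\max_iq_i>0$. We use a small solution of the Prouhet--Tarry--Escott problem: for $o=7(i-1)$, the triples
\[
\{o+1,\,o+5,\,o+6\}\quad\text{and}\quad\{o+2,\,o+3,\,o+7\}
\]
have the same sum of squares, namely $3o^2+24o+62$. Let $\Phi$ be the sum of these values over $i\in[\ell]$. Set $K=\Lambda\Phi+R_1$, $\rho_0=3(R_1-R_0)$, and $\rho_j=0$ for $j\in I$.

As the shift varies, $t=R_1-\lfloor\sigma_0/3\rfloor$ ranges over all integers in $[R_0,R_1]$, and a hit is a set $J$ of size $r$ with $c(J)=\Lambda\Phi+t$.
If a hit exists, then reducing modulo $\Lambda$ shows that $t$ is a subset sum of $q_1,\dots,q_\ell$. Conversely, given a subset with sum $t$, we obtain a hit by taking the
first triple for each $q_i$ in the subset and the second triple for each other $q_i$.

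For unary input we reduce from $2$-colorability of $4$-uniform hypergraphs. This problem is NP-hard: given a $3$-uniform hypergraph, add an edge of four new vertices, and
replace each old edge by its four extensions by a new vertex. Let the vertex set be $[N]$, and take $\kappa$ from Lemma~\ref{lem:moment} with $B=4$.
Set $\nu=K=30\kappa(N)$, $c_j=j$, $r=5$ and $\rho_0=0$. The set $I$ consists of
\begin{itemize}
\item a {\em vertex number} $j=3\kappa(u)$, with $\rho_j=1$, for each vertex $u$, and
\item two {\em edge numbers} $j=K-3\kappa(e)+o$, $o\in\{0,2\}$, with $\rho_j=0$, for each edge $e$.
\end{itemize}
Shifts correspond to colorings of the vertices with $0$ and $1$. A set $J\subseteq I$ of size $5$ is a hit if and only if $c(J)=K+\lceil\sigma(J)/3\rceil$, where the last term lies in
$\{0,1,2\}$. Five vertex numbers sum to at most $K/2$, and two edge numbers sum to at least $36\kappa(N)>K+2$. So a hit consists of one edge number $K-3\kappa(e)+o$ and the
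numbers of a set $U$ of four vertices, and the condition becomes
\[
3\bigl(\kappa(U)-\kappa(e)\bigr)=\lceil\sigma(J)/3\rceil-o .
\]
The right-hand side lies in $[-2,2]$, so the equation holds if and only if both sides vanish. By Lemma~\ref{lem:moment}, this means that $U=e$ and that $\sigma(J)=0$ (for $o=0$) or
$\sigma(J)=4$ (for $o=2$). Hence a shift has a hit if and only if the coloring has a monochromatic edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interdiction}]
Take an instance of \prob{Vertex Cover} with vertex set $[N]$, $N\ge2$, and bound $q$. Take $\kappa$ from Lemma~\ref{lem:moment} with $B=N$, and let $t=1+2\sum_{u\in[N]}\kappa(u)$.
Let $Y$ contain $\kappa(u)$ for each vertex $u$, and $t-\kappa(u)-\kappa(v)$ for each edge $\{u,v\}$. All vertex numbers together sum to less than $t$, and each edge number exceeds $t/2$.
So a subset with sum $t$ contains exactly one edge number. By Lemma~\ref{lem:moment}, the subsets with sum $t$ are exactly those that consist of the numbers of an edge and of its two endpoints.
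Deleting the number of an edge is thus never better than deleting the number of one of its endpoints, and $q$ deletions suffice if and only if there is a vertex cover of size at most $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circ}]
Scaling all weights does not affect the problem, so we may assume that $\lambda$ and $\mu$ are coprime. We reduce from \prob{QSat}$_2$. We first build an instance in which all arcs have weight
$\lambda$ and some pairs of arcs are {\em coupled}, in the spirit of flows with homologous arcs \citep{Sahni74}.

There is one {\em stage} for each variable and one for each clause, each with its own entry node and exit node. We arrange the stages in a cycle and join the exit of each stage to the entry of the
next one by a single {\em link} arc.
\begin{itemize}
\item The stage of a clause has one arc from its entry to its exit for each literal of the clause.
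\item The stage of a variable $z$ has a {\em track} for each of the literals $z$ and $\neg z$. The track of a literal with $o$ occurrences has nodes $u_0,\dots,u_o$, two parallel arcs from $u_{i-1}$ to $u_i$
for each $i\in[o]$, and an arc from $u_o$ to the exit. One of the two arcs from $u_{i-1}$ to $u_i$ is coupled with the clause arc of the $i$-th occurrence.
If $z\notin\calX$, there is an arc from the entry to the first node of each track. If $z\in\calX$, there is only one arc out of the entry, and these two nodes are its possible heads.
\end{itemize}
All other arcs have one possible head, so routings correspond to assignments to $\calX$. All degrees are at most $4$.

Fix a routing. A circulation is an arc-disjoint union of directed cycles. Since the stages are acyclic, every cycle uses all links, so a circulation is a single cycle.
This cycle selects a track for each variable, in agreement with the routing, and a literal in each clause. If it contains both or neither of the arcs of each coupled pair, then every literal
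selected in a clause is also selected at its variable, so the tracks give a satisfying assignment. Conversely, given a satisfying extension of the assignment to $\calX$, follow its tracks, select one true literal
in each clause, and use the coupled track arcs of exactly the selected occurrences. Thus a circulation that respects all couplings exists if and only if the assignment extends to a satisfying one.

It remains to enforce the couplings. We replace each coupled pair $(u,v)$, $(u',v')$ by a gadget with two new nodes $s$ and $t$ and the following arcs:
\begin{itemize}
\item arcs $(u,s)$, $(u',s)$, $(t,v)$, $(t,v')$ and $\mu-2$ parallel arcs $(t,s)$, all of weight $\lambda$;
\item $\lambda$ parallel arcs $(s,t)$ of weight $\mu$.
\end{itemize}
Node $s$ has $\mu$ incoming arcs of weight $\lambda$ and $\lambda$ outgoing arcs of weight $\mu$. As $\lambda$ and $\mu$ are coprime, a circulation contains all or none of the arcs at $s$.
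The same argument applies to $t$, so a circulation contains all or none of the arcs of the gadget. The whole gadget is balanced at $s$ and $t$, and affects the old nodes exactly as the coupled pair does.
Hence the circulations of the new instance correspond to the circulations of the old one that respect all couplings. The new nodes have degree $\lambda+\mu$, and the degrees of the old nodes are unchanged.
\end{proof}

\end{document}
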